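\documentclass[aps,pre,amsmath,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{Optimal separation and synchronization thresholds for swarmalators with a finite vision radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Swarmalators move in space and adjust an internal phase, and each process affects the other. For $N$ planar swarmalators with vision radius $r$ and phase-dependent attraction $1+J\cos\theta$, Sar \emph{et al.} showed that the particles keep some positive distance. They also argued, from a two-particle reduction, that $r>1/(1-J)$ suffices for static synchronization. We sharpen the first result and correct the second. For the standard spatial kernels, we prove that after two time units the minimal distance is at least $c/[N(1+J\ln N)]$, whatever the initial state and the phase couplings, and that this order in $N$ is attained. The asymptotic diameter is at most $8/(1-J)$ for every $N$. When $r>\max\{1/(1-J),8/(1+J)\}$, there is no static state made of separated clusters, and local attractive coupling synchronizes all initial phases contained in an open half circle. This threshold is optimal for $J\ge7/9$. For unrestricted initial phases the condition $r>1/(1-J)$ is not sufficient, as we show with a stable ring of five swarmalators. The main tool is an inequality of Burgers type that holds for logarithmic repulsion in every dimension.
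\end{abstract}
\maketitle

\section{Introduction}

Animals that live in groups stay near their companions without running into them, and many also time their signals to those of their neighbors. The first habit, swarming, is often modeled by long-range attraction and short-range repulsion \cite{FHK}. The second, synchronization, is modeled by coupled phase oscillators \cite{Kur}. O'Keeffe, Hong, and Strogatz joined the two in the \emph{swarmalator} model \cite{OHS}, whose many variants are reviewed in Ref.~\cite{Rev}.

Rigorous results for the planar model are few, since its kernels are singular and no Lyapunov function is known. Ha \emph{et al.} \cite{Ha} proved that globally coupled swarmalators keep a positive distance $\delta$, and gave conditions for synchronization. A global synchronization theorem is available for the simpler model on a ring \cite{OK}. Sar \emph{et al.} \cite{Sar} introduced a vision radius $r$, with attractive phase coupling inside it and repulsive coupling outside. They carried the separation theorem of Ref.~\cite{Ha} over to this setting. Replacing two clusters by two point particles, they then concluded that $r>1/(1-J)$ is sufficient for static synchronization under local attractive coupling. Similar centroid reductions have since been used for other clustered states \cite{Smith}.

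Two questions remain. The separation theorem does not identify the size of $\delta$ as $N$ grows, although $\delta$ decides when attractive coupling is absent. The two-particle reduction ignores the extent and the number of the clusters, as well as unsynchronized states without clusters. Results on swarms without phases do not settle these questions. Particle distances have been controlled over finite times for well-prepared data \cite{HS}. Confinement is known for aggregation equations with a fixed potential \cite{BCY} and for discrete energy minimizers \cite{CP}. Here the initial data are arbitrary, the repulsion is of Coulomb type, and every pair has its own time-dependent attraction.

We determine the optimal order of $\delta$, bound the diameter independently of $N$, and derive a rigorous condition for static synchronization. The method borrows from random matrix theory. On a line, the Stieltjes transform of a logarithmic gas obeys a complex Burgers equation in the large-$N$ limit, and both its characteristics \cite{RS,HL} and comparison principles \cite{BDLL} are standard tools. Our new ingredient is a one-sided version of this equation that holds in any dimension and at finite $N$.

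Section~\ref{sec:model} describes the model. Section~\ref{sec:theory} contains the separation and confinement theorems, and Sec.~\ref{sec:results} applies them to the collective states. We conclude in Sec.~\ref{sec:disc}. Appendix A shows that the separation bound is optimal.

\section{Swarmalator model and its length scales}\label{sec:model}

Let $N\ge2$ and $n=N-1$. Write $\bx_{ij}=\bx_j-\bx_i$, $\ell_{ij}=|\bx_{ij}|$, and $\theta_{ij}=\theta_j-\theta_i$. With its standard spatial exponents $\alpha=1$ and $\beta=2$, the model of Ref.~\cite{Sar} is
\begin{align}
\dot\bx_i&=\frac1n\sum_{j\ne i}\Big(a_{ij}-\frac1{\ell_{ij}}\Big)\frac{\bx_{ij}}{\ell_{ij}},\qquad a_{ij}=1+J\cos\theta_{ij},\label{eq:x}\\
\dot\theta_i&=\frac{\epsilon_a}{N_i}\sum_{j\in\Lambda_i}\frac{\sin\theta_{ij}}{\ell_{ij}^\gamma}+\frac{\epsilon_r}{n-N_i}\sum_{j\notin\Lambda_i\cup\{i\}}\frac{\sin\theta_{ij}}{\ell_{ij}^\gamma}.\label{eq:th}
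\end{align}
Here $\Lambda_i=\{j\ne i:\ell_{ij}\le r\}$ has $N_i$ elements, and a term with an empty sum is omitted. We take $0\le J<1$, $\epsilon_a>0$, $\epsilon_r\le0$, and $\gamma>0$. The initial positions are distinct. Equation~\eqref{eq:th} is discontinuous at $\ell_{ij}=r$, so solutions are understood in the sense of Filippov \cite{Fil}. Our statements apply to every such solution.

We follow three lengths: the minimal distance $\delta=\min_{i\neq j}\ell_{ij}$, the diameter $D=\max_{i\ne j}\ell_{ij}$, and the radius $\rho$ of the smallest closed disc containing the swarm. Note that $D\le2\rho$.

A \emph{static state} is an equilibrium of Eqs.~\eqref{eq:x} and \eqref{eq:th}. It is a \emph{static sync} state if all phases are equal. It is a \emph{static cluster state} if it splits into two or more groups, each with a common phase, such that $\ell_{ij}>r$ for members of different groups. This covers the static cluster sync states of Ref.~\cite{Sar}, and also the static $\pi$ states whose clusters cannot see each other.

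\section{Theoretical analysis}\label{sec:theory}

The pair forces are antisymmetric, so the center of position is conserved. The upper and lower bounds of this section use Eq.~\eqref{eq:x} alone, and hold for any continuous evolution of the phases. They rest on one algebraic inequality.

Take $k\ge2$ distinct points $\bx_i$, a center $\bw$, a length $\xi>0$, and a sign $\sigma=\pm1$. Put
\[
\by_i=\bx_i-\bw,\qquad p_i=\frac1{\xi^2+\sigma|\by_i|^2},\qquad \bg_i=\nabla_{\bx_i}p_i=-2\sigma p_i^2\by_i,\qquad M_{ij}=\frac{(\bg_i-\bg_j)\cdot(\bx_i-\bx_j)}{\ell_{ij}^2}.
\]
If $\sigma=-1$, we require $|\by_i|<\xi$ for all $i$. For $q=1,2$ let $S_q=\sum_ip_i^q$ and $\bmm_q=\sum_ip_i^q\by_i$. For the whole swarm and fixed $\bw,\xi$, Eq.~\eqref{eq:x} gives
\begin{equation}
\partial_tS_1=\sum_i\bg_i\cdot\dot\bx_i=\frac1n\sum_{i<j}(1-a_{ij}\ell_{ij})M_{ij}.\label{eq:S1}
\end{equation}

\begin{lemma}\label{lem:key}
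For either sign,
\begin{equation}
\sum_{i<j}M_{ij}\le\sigma\big[S_1(S_1-2\xi^2S_2)+S_2\big]+2\,\bmm_1\cdot\bmm_2.\label{eq:key}
\end{equation}
If $\sigma=-1$, write $R=\xi$ and $G(\bw,R)=RS_1/k$. If $a_{ij}\ge\lambda\ell_{ij}$ for all pairs, then
\begin{equation}
\frac R{k^2}\sum_{i<j}(1-a_{ij}\ell_{ij})M_{ij}\le-(G-\lambda R)\,\partial_RG+\lambda G-\bu\cdot\nabla_\bw G,\label{eq:key2}
\end{equation}
where $\bu=\bmm_1/k+\lambda\bar\by$ and $\bar\by=k^{-1}\sum_i\by_i$.
\end{lemma}

\noindent\emph{Proof.} We have
\[
2(p_i^2\by_i-p_j^2\by_j)\cdot(\by_i-\by_j)=(p_i^2+p_j^2)\ell_{ij}^2+(p_i^2-p_j^2)(|\by_i|^2-|\by_j|^2)
\]
and $p_i-p_j=-\sigma p_ip_j(|\by_i|^2-|\by_j|^2)$. Hence
\begin{equation}
M_{ij}=-\sigma(p_i^2+p_j^2)+p_ip_j(p_i+p_j)\frac{(|\by_i|^2-|\by_j|^2)^2}{\ell_{ij}^2}.\label{eq:M}
\end{equation}
By the Cauchy--Schwarz inequality, the last fraction is at most
$|\by_i+\by_j|^2=\sigma(p_i^{-1}+p_j^{-1}-2\xi^2)+2\by_i\cdot\by_j$. Therefore
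\[
M_{ij}\le\widetilde M_{ij}:=2\sigma p_ip_j+2p_ip_j(p_i+p_j)(\by_i\cdot\by_j-\sigma\xi^2).
\]
On the diagonal, $\widetilde M_{ii}=-2\sigma p_i^2+8p_i^3|\by_i|^2\ge-2\sigma p_i^2$. Thus $\sum_{i<j}M_{ij}\le\frac12\sum_{i,j}\widetilde M_{ij}+\sigma S_2$, which is Eq.~\eqref{eq:key}.

If $\sigma=-1$, then $M_{ij}\ge0$ by Eq.~\eqref{eq:M}, so
\[
\sum_{i<j}a_{ij}\ell_{ij}M_{ij}\ge\lambda\sum_{i<j}\ell_{ij}^2M_{ij}=\lambda k\sum_i\bg_i\cdot(\by_i-\bar\by)=2\lambda k\,(R^2S_2-S_1-\bmm_2\cdot\bar\by).
\]
Subtract this from Eq.~\eqref{eq:key} and discard the term $-S_2$. Since $k\,\partial_RG=S_1-2R^2S_2$ and $k\nabla_\bw G=-2R\bmm_2$, the result is Eq.~\eqref{eq:key2}. \done

The sign $\sigma=1$ controls how closely the swarmalators can approach each other.

\begin{theorem}\label{th:sep}
\emph{(a)} Every solution is global and free of collisions, and for all $t\ge0$,
\[
\frac1{\delta(t)}\le8N\ln(8N)+4N\min\Big\{\frac1t,\frac1{\delta(0)}\Big\}.
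\]
\emph{(b)} There is an absolute constant $c>0$ such that every solution satisfies
\[
\delta(t)\ge\frac{c}{N(1+J\ln N)}\qquad\text{for all }t\ge2.
\]
\emph{(c)} For each $J\in[0,1)$ there is a constant $C_J$ such that, for every even $N$ and all $r,\epsilon_a,\epsilon_r$, some static state has $\delta\le C_J/[N(1+J\ln N)]$.
\end{theorem}

\noindent\emph{Proof.} Part (c) is proved in Appendix A. For the other parts, work on a maximal collision-free interval. Take $\sigma=1$ and $\xi=\eta$, and set
\begin{equation}
Q(t,\bw,\eta)=\frac{\eta S_1}n=\frac1n\sum_i\frac{\eta}{\eta^2+|\bx_i(t)-\bw|^2}.\label{eq:Q}
\end{equation}
Then $n\,\partial_\eta Q=S_1-2\eta^2S_2$ and $n\nabla_\bw Q=2\eta\bmm_2$. Let $\bff_i=n^{-1}\sum_{j\ne i}a_{ij}\bx_{ij}/\ell_{ij}$ be the attractive part of $\dot\bx_i$, and let $\bu=\bmm_1/n$. Apply Eq.~\eqref{eq:key} to the repulsive part of Eq.~\eqref{eq:S1}, and use $S_2\le S_1/\eta^2$. This gives
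\begin{equation}
\partial_tQ\le Q\Big(\partial_\eta Q+\frac1{n\eta^2}\Big)+\bu\cdot\nabla_\bw Q+\frac\eta n\sum_i\bg_i\cdot\bff_i.\label{eq:burgers}
\end{equation}

\emph{Part (a).} Since $|\bff_i|\le2$ and $|\bg_i|\le p_i/\eta$, the last term is at most $2Q/\eta$. Hence
\[
Z=Q-\frac1{n\eta}-2\ln\frac1\eta\qquad\text{satisfies}\qquad\partial_tZ\le Q\,\partial_\eta Z+\bu\cdot\nabla_\bw Z.
\]
So $Z$ does not increase along the characteristics $\dot\eta=-Q$, $\dot\bw=-\bu$. These can always be continued backward in time, because $\eta$ then increases and $Q,|\bu|\le2/\eta$.

At $\eta=1$ we have $Q\le N/n$, so $Z\le1$. At $t=0$, all but at most one of the particles have $|\by_i|\ge\delta(0)/2$, and for these $\eta p_i\le1/\delta(0)$. The remaining particle has $\eta p_i\le1/\eta$. Thus $Z\le1/\delta(0)$ for $t=0$ and $\eta\le1$.

Suppose that $Z(t,\bw,\eta)=z>1$ with $\eta\le1$, and follow the characteristic back to time $0$. Along it $Z\ge z$, so it never reaches $\eta=1$. Its endpoint gives $z\le1/\delta(0)$. Moreover $Q\ge Z\ge z$ along it, so $\eta$ grows by at least $zt$, and therefore $zt<1$. We have shown that
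\begin{equation}
Q\le\frac1{n\eta}+2\ln\frac1\eta+z(t)\quad\text{for }0<\eta\le1,\qquad z(t)=\max\Big\{1,\min\Big\{\frac1t,\frac1{\delta(0)}\Big\}\Big\}.\label{eq:Qbound}
\end{equation}

We may assume $\delta=\delta(t)\le1$. Place $\bw$ at one member of a closest pair and take $\eta=\delta$. Then $Q\ge3/(2n\delta)$, so $X=1/\delta$ satisfies $X\le4n\ln X+2nz(t)$. Using $\ln X\le\ln(8n)+X/(8n)-1$, we find $X\le8n\ln(8n)+4n(z(t)-2)$. This implies the stated bound. All velocities therefore stay bounded, and the solution is global.

\emph{Part (b).} We estimate the last term of Eq.~\eqref{eq:burgers} more carefully. Write $\bff_i=\bff_i^0+J\bff_i^1$, where $\bff_i^0=n^{-1}\sum_{j\ne i}\bx_{ij}/\ell_{ij}$ and $|\bff_i^1|\le1$. The second piece contributes at most $JQ/\eta$. For the first, put
\[
\zeta_j=|(\by_j,\eta)|=p_j^{-1/2},\qquad\bar\bff=\frac1n\sum_j\frac{\by_j}{\zeta_j},\qquad H=\frac1n\sum_j\frac1{\zeta_j}\le\sqrt{2Q/\eta}.
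\]
Nonzero vectors satisfy $\big|\mathbf a/|\mathbf a|-\mathbf b/|\mathbf b|\big|\le2|\mathbf a-\mathbf b|/|\mathbf b|$. Taking $\mathbf a=(\bx_{ij},0)$ and $\mathbf b=(\by_j,\eta)$ gives $|\bx_{ij}/\ell_{ij}-\by_j/\zeta_j|\le2\zeta_i/\zeta_j$ for $j\neq i$. Also $|\by_i|/\zeta_i\le1$. Hence $|\bff_i^0-\bar\bff|\le2\zeta_iH$. Since $|\bg_i|\zeta_i\le2p_i$,
\[
\frac\eta n\sum_i\bg_i\cdot\bff_i^0\le-\bar\bff\cdot\nabla_\bw Q+4HQ.
\]
For $t\ge1$ and $\eta\le1$, Eq.~\eqref{eq:Qbound} gives
\[
4H\le\frac{4\sqrt{2/n}}\eta+h(\eta),\qquad h(\eta)=4\sqrt{\frac{2+4\ln(1/\eta)}\eta},
\]
and $\int_0^1h\le8\sqrt{10}<26$ by the Cauchy--Schwarz inequality. With $\mu=J+4\sqrt{2/n}$, the function
\[
\widetilde Z=Q-\frac1{n\eta}-\mu\ln\frac1\eta-\int_\eta^1h(s)\,ds
\]
therefore satisfies $\partial_t\widetilde Z\le Q\,\partial_\eta\widetilde Z+(\bu-\bar\bff)\cdot\nabla_\bw\widetilde Z$ in this region. The characteristic argument, now stopped at time $1$, gives $\widetilde Z\le1$ for $t\ge2$. Evaluating at a closest pair with $\delta\le1$, we obtain
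\[
\frac1{2n\delta}\le\mu\ln\frac1\delta+27.
\]
By part (a), $\ln(1/\delta)$ is at most an absolute constant times $\ln N$. Since $\ln N/\sqrt n$ is bounded, (b) follows. \done

The sign $\sigma=-1$ controls how far the swarm can spread.

\begin{theorem}\label{th:conf}
If $a_{ij}\ge a>0$ for all pairs during $[t_0,T]$, then $\rho(T)\le\max\{2\rho(t_0),4/a\}$. If this lower bound holds for all $t\ge t_0$, then $\limsup_{t\to\infty}\rho(t)\le4/a$. In particular, every solution satisfies
\[
\limsup_{t\to\infty}D(t)\le\frac8{1-J}.
\]
\end{theorem}

\noindent\emph{Proof.} Rescale time by the factor $N/n$, and put $\lambda(t)=a/(2\rho(t))$, so that $a_{ij}\ge\lambda\ell_{ij}$. By Eq.~\eqref{eq:S1}, $\partial_tG$ is then the left side of Eq.~\eqref{eq:key2} with $k=N$. Define $v$, $q$, and $R$ by
\[
\dot v=1-2\lambda v,\quad v(t_0)=\rho(t_0)^2;\qquad\dot q=\lambda q,\quad q(T)=v(T)^{-1/2};\qquad R=\frac1q+vq.
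\]
Then $\dot R=q-\lambda R$. Let $\bw$ solve $\dot\bw=\bu$, starting from the center of the smallest enclosing disc. At time $t_0$ we have $R\ge2\rho(t_0)$ and
\[
G\le\frac R{R^2-v}\le q,
\]
because $q(R^2-v)=R+vq(Rq-1)\ge R$. As long as all particles lie in the open disc with center $\bw$ and radius $R$, Eq.~\eqref{eq:key2} gives
\[
\frac d{dt}(G-q)\le(\lambda-\partial_RG)(G-q).
\]
Thus $G\le q$ persists. This keeps every $p_i$ bounded, so no particle reaches the boundary of the disc. Consequently $\rho(T)\le R(T)=2\sqrt{v(T)}$.

The function $v$ does not depend on $T$, so $\rho\le2\sqrt v$ throughout. It follows that $\dot v\le1-a\sqrt v/2$. Hence $\sqrt v\le\max\{\rho(t_0),2/a\}$ and, on an infinite interval, $\limsup\sqrt v\le2/a$. The last claim is the case $a=1-J$. \done

\section{Results}\label{sec:results}

\subsection{Extreme limits of the vision radius}

The two theorems say when the competition between the phase couplings disappears. If $r<c/[N(1+J\ln N)]$, every phase coupling is repulsive for $t\ge2$. If $r>8/(1-J)$, every phase coupling is attractive after a finite time. When the initial positions lie in $[-1,1]^2$, as in Ref.~\cite{Sar}, the second statement holds from $t=0$, because $\rho(0)\le\sqrt2$.

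Both thresholds have the right order. For the first, this is Theorem~\ref{th:sep}(c). For the second, place a block of phase $0$ and a block of phase $\pi$ one after the other on a line. Appendix A provides a static state with this ordering for every $N$. Summing Eq.~\eqref{eq:x} over one block shows that the average of $1/\ell_{ij}$ over pairs from different blocks is $1-J$. Hence $D\ge1/(1-J)$.

\subsection{Local attractive coupling}

We now consider clusters of arbitrary number, size, and shape. For $0<\Delta\le\pi$ define
\begin{equation}
r_\Delta=\max\Big\{\frac1{1+J\cos\Delta},\ \frac8{1+J}\Big\}.\label{eq:rD}
\end{equation}

\begin{theorem}\label{th:sync}
\emph{(a)} If $r\ge r_\pi$, there is no static cluster state, for any $N$, $\epsilon_a$, and $\epsilon_r$.

\emph{(b)} Let $\epsilon_r=0$, and let the initial phases lie in an arc of length $\Delta<\pi$. If $r>r_\Delta$, then for every $N$ and all initial positions the solution converges to a static sync state. After a finite time, the phase spread decays exponentially at a rate of at least $\nu=\epsilon_ar^{-\gamma}\sin\Delta/\Delta$.
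\end{theorem}

The threshold is optimal whenever the first entry in Eq.~\eqref{eq:rD} is the larger one. Indeed, for $r<1/(1+J\cos\Delta)$, two swarmalators at distance $1/(1+J\cos\Delta)$ with phase difference $\Delta$ form a static cluster state when $\epsilon_r=0$. In particular, for $J\ge7/9$ the value $1/(1-J)$ is exactly the least radius that excludes cluster states for all $N$. In this range, part (b) also gives synchronization at radii up to and below $1/(1-J)$ when $r_\Delta$ is smaller. For $\Delta\le\pi/2$, the threshold stays bounded as $J\to1$.

The proof uses the following replacement for the two-particle reduction.

\begin{lemma}\label{lem:cl}
Suppose that the right side of Eq.~\eqref{eq:x} vanishes for all $i$. Then the swarm cannot be split into two or more groups, each with a common phase, such that $\ell_{ij}>\max\{1/a_{ij},8/(1+J)\}$ for members of different groups.
\end{lemma}

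\noindent\emph{Proof.} Assume that such a splitting exists. We first show that each group $K$ fits in a disc of radius $4/(1+J)$. Let $K$ have $k\ge2$ members and enclosing radius $\rho_K$. For $j\notin K$, the coefficient $a_{ij}$ is the same for all $i\in K$. The other groups therefore act on $K$ through the force $-\nabla U/n$, where
\[
U(\bx)=\sum_{j\notin K}\int_0^{|\bx-\bx_j|}\max\Big\{a_{ij}-\frac1s,0\Big\}\,ds
\]
is convex and continuously differentiable.

For $R>\rho_K$, form $G(\bw,R)$ from the points of $K$. As a function of $\bw$, it has a positive definite Hessian and diverges at the boundary of its bounded convex domain. It thus has a unique minimizer $\bw(R)$, which is smooth in $R$, and there $\sum_{i\in K}\bg_i=0$. Since $\bg_i$ is a positive multiple of $\bx_i-\bw$, convexity gives
\[
\sum_{i\in K}\bg_i\cdot\nabla U(\bx_i)=\sum_{i\in K}\bg_i\cdot[\nabla U(\bx_i)-\nabla U(\bw)]\ge0.
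\]
Multiplying the force balance by $\bg_i$ and summing over $K$, we see that the left side of Eq.~\eqref{eq:key2} is nonnegative.

Take $\lambda=(1+J)/(2\rho_K)$ and $\Gamma(R)=G(\bw(R),R)$. Equation~\eqref{eq:key2} now says that $\lambda R\Gamma-\Gamma^2/2$ is nondecreasing in $R$. The bounds $1/R\le\Gamma\le R/(R^2-\rho_K^2)$ show that its limit at infinity is $\lambda$. Therefore
\[
\lambda R\Gamma-\Gamma^2/2\le\lambda\qquad\text{for all }R>\rho_K.
\]
We also have $\Gamma\ge R/[k(R^2-\rho_K^2)]$, so $\Gamma$ takes every positive value. At a radius where $\Gamma=\sqrt{2\lambda}$, the last display gives $R\le\sqrt{2/\lambda}$. Thus $\rho_K^2\le2/\lambda$, that is, $\rho_K\le4/(1+J)$.

Let $\bc_i$ be the center of the smallest disc enclosing the group of $i$. For members of different groups, $|\bx_{ij}-(\bc_j-\bc_i)|\le8/(1+J)<\ell_{ij}$, so $(\bc_j-\bc_i)\cdot\bx_{ij}>0$. Multiplying the force balance by $\bc_i$ and summing over the swarm gives
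\[
0=\sum_{i<j}\Big(a_{ij}-\frac1{\ell_{ij}}\Big)\frac{(\bc_j-\bc_i)\cdot\bx_{ij}}{\ell_{ij}}.
\]
Pairs within a group contribute zero, and all other terms are positive. This is a contradiction. \done

\noindent\emph{Proof of Theorem~\ref{th:sync}.} Part (a) follows from Lemma~\ref{lem:cl}, since $a_{ij}\ge1-J$.

For (b), lift the phases to $[0,\Delta]$. The largest phase cannot increase and the smallest cannot decrease, so they stay in this interval. Equation~\eqref{eq:th} becomes
\[
\dot\theta_i=\sum_jW_{ij}(t)(\theta_j-\theta_i),
\]
with bounded measurable coefficients satisfying $0\le W_{ij}\le nW_{ji}$, and $W_{ij}\ge\nu/n$ whenever $\ell_{ij}<r$. These inequalities are preserved by the convex combinations in Filippov's definition. For a linear system of this form with $0\le W_{ij}\le nW_{ji}$, Hendrickx and Tsitsiklis \cite{HT} proved that each $\theta_i$ has a limit $\theta_i^\infty$, and that $\theta_i^\infty=\theta_j^\infty$ whenever $\int_0^\infty W_{ij}\,dt=\infty$.

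By Theorems~\ref{th:sep} and \ref{th:conf}, the positions stay in a compact set of collision-free configurations. They satisfy $n\dot\bx=-\nabla E+o(1)$, where
\begin{equation}
E(\bx)=\sum_{i<j}\big[(1+J\cos\theta_{ij}^\infty)\,\ell_{ij}-\ln\ell_{ij}\big].\label{eq:E}
\end{equation}
If $|\nabla E|$ were eventually bounded away from zero, $E$ would tend to $-\infty$. Hence $\bx(t_m)\to\bx^*$ along some sequence $t_m\to\infty$, with $\nabla E(\bx^*)=0$.

The velocities are bounded. So if $|\bx^*_{ij}|<r$, then $\ell_{ij}<r$ on an interval of fixed length after each large $t_m$, and $\theta_i^\infty=\theta_j^\infty$. Grouping the particles of $\bx^*$ by their limiting phases thus gives groups at mutual distance at least $r>r_\Delta$. Since $1+J\cos\theta_{ij}^\infty\ge1+J\cos\Delta$, Lemma~\ref{lem:cl} allows only one group. All limiting phases are equal.

Now $a_{ij}\to1+J$, and Theorem~\ref{th:conf} gives $\limsup D\le8/(1+J)<r$. Eventually $W_{ij}\ge\nu/n$ for all pairs. The spread $\Theta=\max_i\theta_i-\min_i\theta_i$ then obeys $\dot\Theta\le-(N/n)\nu\Theta\le-\nu\Theta$ almost everywhere.

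It remains to show that the positions converge. With $s=e^{-\nu t}$, we have $n\dot\bx=-\nabla E+O(s)$. For large $B$, the analytic function $F(\bx,s)=E(\bx)+Bs^2$ satisfies
\[
\dot F\le-c_1(|\nabla E|^2+s^2)\le-c_2\,|\nabla F|\,|(\dot\bx,\dot s)|
\]
with $c_1,c_2>0$. By the \L{}ojasiewicz inequality, a relatively compact curve along which an analytic function strictly decreases, subject to this angle condition, converges \cite{AMA}. The limit is a static sync state. \done

\subsection{Attractive-repulsive phase coupling}

Repulsive links can push the phases out of a half circle. Theorem~\ref{th:conf} tells us when such links never form.

\begin{corollary}
Let $\epsilon_r\le0$ be arbitrary, and let the initial phases lie in an arc of length $\Delta<\pi$. If $r>\max\{4\rho(0),\,8/(1+J\cos\Delta)\}$, the solution converges to a static sync state, for every $N$.
\end{corollary}

\noindent\emph{Proof.} Initially $D<r$. Suppose that $D$ first equals $r$ at time $T$. Before $T$ all links are attractive, so the phases stay in their arc and $a_{ij}\ge1+J\cos\Delta$. Theorem~\ref{th:conf} then gives $D(T)<r$, a contradiction. Thus $\epsilon_r$ never acts, and Theorem~\ref{th:sync}(b) applies. \done

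\subsection{A stable ring with $r>1/(1-J)$}

Excluding clusters does not guarantee synchronization from arbitrary phases. Our counterexample is a ring phase wave \cite{OEK,Sar} whose vision graph is a cycle, so that it behaves like a twisted state of fixed oscillators \cite{WSG}.

\begin{theorem}\label{th:ring}
Let $N=5$, $\epsilon_a>0$, $\epsilon_r\le0$, and $1<r<\sqrt5-1$. For all sufficiently small $J\ge0$, we have $r>1/(1-J)$, yet a nonempty open set of initial states converges to static states whose phases are spaced by $2\pi/5$.
\end{theorem}

\noindent\emph{Proof.} Identify the plane with $\mathbb C$, and put $\omega=e^{2\pi i/5}$ and $\varphi=(1+\sqrt5)/2$. Take $\bx_k=R\omega^k$ and $\theta_k=2\pi k/5$. By symmetry, the phase velocities vanish and the forces are radial. They vanish when $\sum_{i<j}(a_{ij}\ell_{ij}-1)=0$, which gives sides $\ell_1=2/(\varphi^2-J)$ and diagonals $\ell_2=\varphi\ell_1$. At $J=0$ these are $3-\sqrt5$ and $\sqrt5-1$. Thus $\ell_1<r<\ell_2$ for small $J$, and the vector field is smooth near this state.

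At $J=0$ the Jacobian is block triangular. Its phase block is minus a graph Laplacian, with weight $\epsilon_a\cos(2\pi/5)/(2\ell_1^\gamma)>0$ on the sides and $\epsilon_r\cos(4\pi/5)/(2\ell_2^\gamma)\ge0$ on the diagonals. This block has one zero eigenvalue and four negative ones.

The position block is $-1/4$ times the Hessian of $\sum_{i<j}(\ell_{ij}-\ln\ell_{ij})$. On displacements $v_k\in\mathbb C$, this Hessian is the quadratic form
\[
\mathcal H=\sum_{i<j}\big[(\operatorname{Re}s_{ij})^2+(\ell_{ij}-1)(\operatorname{Im}s_{ij})^2\big],\qquad s_{ij}=\frac{v_j-v_i}{\bx_j-\bx_i}.
\]
Expand $v_k=R\sum_{m=-2}^2c_m\omega^{(m+1)k}$. For $h=1,2$,
\[
s_{k,k+h}=\sum_mc_m\,e^{2\pi im(k+h/2)/5}\,\frac{\sin((m+1)\pi h/5)}{\sin(\pi h/5)}.
\]
Summation over $k$ couples only the modes $m$ and $-m$, and yields
\[
\mathcal H=10(\operatorname{Re}c_0)^2+5(\sqrt5-1)(|c_1|^2+|c_2|^2)+5|c_{-2}|^2-10(3-\sqrt5)\operatorname{Re}(c_2c_{-2}).
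\]
Since $(3-\sqrt5)^2<\sqrt5-1$, this form is positive except on the rotation $\operatorname{Im}c_0$ and the translations $c_{-1}$.

The full Jacobian at $J=0$ therefore has four zero eigenvalues and eleven negative ones. For small $J$, the eleven keep negative real parts. The other four stay zero, because translations, rotations, and phase shifts generate a four-dimensional manifold of equilibria. This manifold is normally attracting, so every nearby solution converges to one of its points. \done

The pentagon fits inside $(-1,1)^2$. Hence, with the random initial conditions of Ref.~\cite{Sar}, synchronization fails with positive probability, even for $\epsilon_r=0$.

\section{Discussion and conclusion}\label{sec:disc}

We have turned the qualitative separation theorem of Refs.~\cite{Ha,Sar} into an optimal estimate for the standard kernels. The worst-case minimal distance is of order $1/N$ when $J=0$ and of order $1/(N\ln N)$ for each fixed $J>0$. The logarithm is thus caused by the influence of the phases on the motion. The same inequality confines the swarm independently of $N$ and bounds the size of each cluster.

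These bounds clarify the role of the curve $r=1/(1-J)$. For $J\ge7/9$ it is the exact threshold, over all $N$, for static cluster states. Above it, local attractive coupling then synchronizes all phases that start in an open half circle. For small $J$ and unrestricted phases, it is not a sufficient condition for synchronization.

Several questions are left open. We do not claim that the constant $8$ is sharp, and we have not found the exact cluster threshold for $J<7/9$. The states in Theorem~\ref{th:sep}(c) are collinear and are not claimed to be stable, so typical trajectories may be better separated. Lemma~\ref{lem:key} holds in any dimension but is specific to $\beta=2$. Finally, we have not shown that almost every initial state synchronizes when $r$ is large. Theorem~\ref{th:conf} shows that, for $r>8/(1-J)$, the long-time dynamics in that problem is that of the globally coupled model.

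\section*{Appendix A: Optimality of the separation bound}

We prove Theorem~\ref{th:sep}(c). Assign phases in $\{0,\pi\}$ to points $x_1<\dots<x_N$ on a line, with $\sum_ix_i=0$. On this set, the energy $\sum_{i<j}[a_{ij}(x_j-x_i)-\ln(x_j-x_i)]$ is strictly convex, and it diverges at the boundary and at infinity. Its unique minimizer is a static state for all $r,\epsilon_a,\epsilon_r$, because every $\sin\theta_{ij}$ vanishes. It satisfies
\begin{equation}
F_i:=\frac1n\sum_{j\ne i}\frac1{x_i-x_j}=-\frac1n\sum_{j\ne i}a_{ij}\operatorname{sgn}(j-i).\label{eq:F}
\end{equation}
Theorem~\ref{th:conf} gives $D\le8/(1-J)$, so $\delta\le8/[(1-J)n]$. This settles $J=0$, and also any bounded range of $N$.

Now fix $J>0$ and let $N$ be even and large. Take four consecutive blocks of sizes $k,l,l,k$ with phases $0,\pi,0,\pi$, where $l=\lfloor JN/(1+3J)\rfloor$ and $k=N/2-l$. By uniqueness, $x_{N+1-i}=-x_i$ and $F_{N+1-i}=-F_i$. Within each block, $F_i$ increases with $i$. At the left ends of the third and fourth blocks, Eq.~\eqref{eq:F} gives
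\[
nF_i=2J(k-l)+1+J\qquad\text{and}\qquad nF_i=2(l-Jk)+1+J,
\]
respectively. Both values equal $J(1-J)N/(1+3J)+O(1)$. Thus, for large $N$,
\[
F_i\operatorname{sgn}(x_i)\ge\kappa:=J(1-J)/4\qquad\text{for all }i.
\]

Let $Q(\eta)$ be the function in Eq.~\eqref{eq:Q} at $\bw=0$, and let $I(\eta)=n^{-1}\sum_i|x_i|p_i$. Multiply $F_i$ by $x_ip_i$, sum over $i$, and use $(x_ip_i-x_jp_j)/(x_i-x_j)=(\eta^2-x_ix_j)p_ip_j$. This gives
\[
2\kappa I\le\frac1{n^2}\sum_{i\ne j}(\eta^2-x_ix_j)p_ip_j\le Q^2+\frac Q{n\eta}.
\]
Next define $L(\eta)=\int_\eta^\infty Q(s)\,ds/s$. Since
\[
\int_\eta^\infty\frac{ds}{x^2+s^2}\le\frac2{|x|+\eta}\le\frac{2(|x|+\eta)}{x^2+\eta^2},
\]
we have $L\le2(I+Q)$. For $\eta\ge1/n$, it follows that $\kappa L\le Q^2+2Q$. In other words, $Q\ge Y-1$, where $Y=\sqrt{1+\kappa L}$.

Use the variable $\tau=\ln(1/\eta)\in[0,\ln n]$. Then $dL/d\tau=Q$, so
\[
\frac{dY}{d\tau}=\frac{\kappa Q}{2Y}\ge\frac\kappa2\Big(1-\frac1Y\Big).
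\]
Because $|x_i|\le4/(1-J)$, the value of $Y$ at $\tau=0$ exceeds $1$ by at least a positive constant depending only on $J$. As $Y$ increases, $dY/d\tau\ge c_J>0$ throughout. Hence $Q(1/n)\ge c_J\ln n$.

On the other hand, the points are at least $\delta$ apart, so
\[
Q(\eta)\le\frac2n\sum_{m\ge0}\frac\eta{\eta^2+m^2\delta^2}\le\frac2{n\eta}+\frac\pi{n\delta}.
\]
At $\eta=1/n$, the two bounds give $\pi/(n\delta)\ge c_J\ln n-2$. This proves the claim. \done

\end{document}
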